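\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ord}{\textnormal{\textsc{Ord}}}
\newcommand{\Ext}{\textnormal{\textsc{Ext}}}
\allowdisplaybreaks

\title{Unknown I.I.D. Prophet Inequality via Extreme Value Theory:\\ Optimal Stopping without Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{Unknown I.I.D. Prophet Inequality}, an algorithm sees $n$ independent draws from a distribution it does not know and must select one of them online. If the distribution may depend on $n$, the optimal competitive ratio for maximization is $1/e$ (Correa, D\"utting, Fischer, Schewior, 2022). We study large markets, where the distribution is fixed and $n$ grows. For a \emph{known} distribution, the optimal ratio is then a function $\Lambda$ of the extreme value index $\gamma$. Algorithms that match it without knowing the distribution were available only for light tails and for parametric families.

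We settle the problem for all finite-mean distributions in a domain of attraction, for both maximization and minimization. For every $\eps>0$, one algorithm with no samples and no knowledge of $\gamma$ comes within a factor $1\pm\eps$ of $\Lambda(\gamma)$ on all of them. For maximization this gives $0.776$ in place of $1/e$.

We next show that $\eps$ cannot be removed. Any algorithm that attains $\Lambda(\gamma)$ exactly on all distributions with a Pareto tail has ratio tending to $0$, along a sequence of horizons, on another distribution with the same index. This remains true with $O(n)$ samples, whereas $\omega(n)$ samples suffice for exact optimality. Without samples, $\Lambda(\gamma)$ can be attained exactly outside a set of horizons of logarithmic density zero. Finally, we drop the extreme value assumption and give an algorithm that beats $1/e$, on average over horizons, for every continuous distribution with finite mean.
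\end{abstract}

\section{Introduction}

The \emph{prophet inequality} of Krengel, Sucheston and Garling \cite{KS77} measures the loss from choosing among independent random rewards online. The rewards $X_1,\dots,X_n$ are revealed one at a time, and each must be accepted or discarded on the spot. The \emph{competitive ratio} compares the expected accepted reward with the expected best reward in hindsight. For \emph{independent and identically distributed (I.I.D.)} rewards with a known distribution, the optimal ratio is about $0.745$ \cite{HK82,CFH21}.

This guarantee depends on knowing the distribution. Correa, D\"utting, Fischer and Schewior \cite{CDFS22} proved that without this knowledge no algorithm beats the ratio $1/e$ of the secretary problem, even with $o(n)$ samples. Their hard distribution, however, is built for one value of $n$.

In a \emph{large market} the distribution is fixed and $n$ tends to infinity. When the distribution is known, this regime is well understood. Kennedy and Kertz \cite{KK91} expressed the optimal ratio through the extreme value index. Livanos and Mehta \cite{LM24b} showed that one function $\Lambda$ of this index governs both reward maximization and cost minimization.

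Much less is known when the distribution is fixed but unknown. Goldenshluger and Zeevi \cite{GZ22} gave an algorithm based on relative ranks that is asymptotically optimal for classes of light-tailed rewards, where the limiting ratio is $1$. They also showed that ranks do not suffice for heavy tails. Kim, Grebennikova and Perchet \cite{KGP26} recently reached the optimal ratio for heavy tails, provided that the distribution belongs to a given parametric family. This leaves the nonparametric problem open in the cases where the optimal ratio differs from $1$:

\begin{center}
\emph{In a large market, can an algorithm that knows nothing about the distribution\\ do as well as one that knows it exactly?}
\end{center}

We show that it can up to an arbitrarily small loss, and that this loss cannot be brought to zero. We first recall the facts from \emph{Extreme Value Theory (EVT)} that are needed to state the results.

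\subsection{Extreme Value Theory}

Throughout, $F$ is a continuous distribution on $(0,\infty)$ with finite mean. In the \emph{Max} setting larger values are \emph{better}, and in the \emph{Min} setting smaller values are. We list quantiles from best to worst:
\[
Q(u)=F^{\leftarrow}(1-u)\ \text{ in the Max setting},\qquad Q(u)=F^{\leftarrow}(u)\ \text{ in the Min setting}.
\]

\begin{definition}[Index]
We write $F\in\cR_\gamma$ if $Q(cu)/Q(u)\to c^{-\gamma}$ as $u\to0$, for every $c>0$.
\end{definition}

The possible indices are $\gamma\in[0,1]$ for Max and $\gamma\le0$ for Min. Every $F$ whose best of $n$ draws has a non-degenerate limit law, after an affine normalization, lies in some $\cR_\gamma$ \cite[Section 1.2]{HF06}. For Max and $\gamma>0$, the class $\cR_\gamma$ is the Fr\'echet domain of attraction with extreme value index $\gamma$. For Min and $\gamma<0$, it is the Weibull domain for minima with index $\gamma$ and left endpoint $0$. All remaining cases lie in $\cR_0$.

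Let $P_n$ be the expected best of $n$ draws, and let $G_n$ be the expected value of the optimal online algorithm that knows $F$. Define
\[
\Lambda(\gamma)=\frac{(1-\gamma)^{1-\gamma}}{\Gamma(2-\gamma)},\qquad\text{so that }\Lambda(0)=\Lambda(1)=1 .
\]

\begin{theorem}[\cite{KK91,LM24b}]\label{thm:known}
Let $F\in\cR_\gamma$, where $0<\gamma<1$ for Max or $\gamma<0$ for Min. Then $G_n/P_n\to\Lambda(\gamma)$.
\end{theorem}

No algorithm does better than the prophet. Hence for every index, including $0$ and $1$, no algorithm is asymptotically better than $\Lambda(\gamma)$. The minimum of $\Lambda$ on $[0,1]$ is $0.7762\ldots$

\subsection{Our Contributions and Techniques}

An algorithm knows $n$ and the objective, but not $F$. It has no samples unless we say so. We write $\rho_n(F)$ for its expected selected value divided by $P_n$.

\paragraph{Learning the Optimal Thresholds.} Our main theorem matches Theorem~\ref{thm:known} on all domains of attraction at once.

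\begin{theorem}\label{thm:main}
For each objective and every $\eps>0$, there is an algorithm such that, for every $\gamma$ and every $F\in\cR_\gamma$,
\begin{itemize}
\item in the Max setting, $\liminf_n\rho_n(F)\ge(1-\eps)\Lambda(\gamma)$;
\item in the Min setting, $\limsup_n\rho_n(F)\le(1+\eps)\Lambda(\gamma)$.
\end{itemize}
\end{theorem}

Algorithms that use only ranks fall well short of this. For rewards with $\gamma=1$, the expected second best value is $o(P_n)$, so they obtain at most $1/e$, while $\Lambda(1)=1$. For uniform costs they obtain $3.869\ldots$ \cite{CMRS64}, while $\Lambda(-1)=2$.

\paragraph{Exact Optimality.} The loss in Theorem~\ref{thm:main} is unavoidable, even if $\gamma$ is known. Let $\cP_\gamma\subseteq\cR_\gamma$ consist of the distributions with an exact power tail, meaning that $Q(u)=cu^{-\gamma}$ for some $c>0$ and all small $u$.

\begin{theorem}\label{thm:exact}
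Suppose that the algorithm receives $t_n\ge0$ independent samples from $F$ in advance.
\begin{enumerate}
\item[(i)] Assume $\liminf_n t_n/n<\infty$, and let $0<\gamma<1$ for Max or $\gamma<0$ for Min. If $\rho_n(F)\to\Lambda(\gamma)$ for every $F\in\cP_\gamma$, then some $F\in\cR_\gamma$ has $\liminf_n\rho_n(F)=0$ in the Max setting, or $\limsup_n\rho_n(F)=\infty$ in the Min setting.
\item[(ii)] If $t_n/n\to\infty$, then one algorithm has $\rho_n(F)\to\Lambda(\gamma)$ for every $\gamma<1$ and every $F\in\cR_\gamma$.
\end{enumerate}
\end{theorem}

The failures in part (i) can be confined to a sparse set of horizons.

\begin{theorem}\label{thm:density}
For each objective there is an algorithm with the following property. For every $\gamma<1$ and every $F\in\cR_\gamma$, there is a set $\mathcal{E}$ of horizons such that
\[
\sum_{n\in\mathcal{E},\,n\le N}\frac1n=O\big((\ln N)^{0.9}\big)\qquad\text{and}\qquad\lim_{n\to\infty,\ n\notin\mathcal{E}}\rho_n(F)=\Lambda(\gamma).
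\]
\end{theorem}

\paragraph{Arbitrary Distributions.} A distribution outside every $\cR_\gamma$ has no index. A finite mean still forces its tail to grow at rate at most $1$ on average, and this is enough to pass $1/e$.

\begin{theorem}\label{thm:general}
In the Max setting, the following hold.
\begin{enumerate}
\item[(i)] There is an algorithm such that every $F$ satisfies
\[
\liminf_{N\to\infty}\frac1{\ln N}\sum_{n\le N}\frac{\rho_n(F)}n\ \ge\ \frac1e+3\cdot10^{-5}.
\]
\item[(ii)] For every algorithm, some fixed $F$ has $\liminf_n\rho_n(F)\le1/e$.
\end{enumerate}
\end{theorem}

The constant in part (i) is not optimized, and we do not determine its best value.

\paragraph{Techniques.} We start from the key idea of \cite{LM24b}. For both objectives, the optimal threshold with $r$ items left is asymptotically $Q((1-\gamma)/r)$, and regular variation relates any two extreme quantiles by a power law. We use this as a statistical statement: the optimal algorithm depends on $F$ through only two numbers, an index and a scale. Theorem~\ref{thm:main} then takes three steps.
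\begin{enumerate}
\item[(i)] We show that thresholds at approximately the right quantiles are approximately optimal (Lemma~\ref{lem:plan}). Working with the integral of $Q$ covers both objectives and the boundary case $\gamma=1$.
\item[(ii)] We estimate the scale from the $k$-th best of $n/k$ early items. This value lies near $Q(k^2/n)$, and we extrapolate from it (Lemma~\ref{lem:extrapolate}).
\item[(iii)] We end with a rank-based rule whose selected quantile has bounded moments of all orders (Lemma~\ref{lem:ord}). In the Min setting, this controls the cost of a wrong estimate.
\end{enumerate}

Exact optimality would require $k\to\infty$, that is, extrapolating ever further. For Theorem~\ref{thm:exact}(i), we bend the tail very slightly over a long range of quantiles. This makes the best items much scarcer, yet the likelihood ratio of the data keeps a bounded second moment, so an exactly optimal algorithm waits for items that never arrive. For Theorem~\ref{thm:density}, we choose $k$ by testing the extrapolation on less extreme scales. A parameter that has failed once is then excluded for a long time.

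\subsection{Related Work}

The closest results are \cite{GZ22} and \cite{KGP26}, described above. Theorem~\ref{thm:main} removes the restriction to light tails in the former and the parametric model in the latter. A parametric model also explains why exact optimality is possible in \cite{KGP26} but not over $\cR_\gamma$.

A large literature studies worst-case guarantees from samples. For I.I.D. rewards, $O_\eps(n)$ samples give the ratio $0.745-\eps$ \cite{RWW20}; see also \cite{CCES24,CDFSZ21,CZ24}. The Min setting was studied in \cite{LM24a}. For known distributions, EVT has also been applied to single-threshold algorithms \cite{CPV21} and to multiple selections \cite{KM26}.

Several of our tools are classical. The extrapolation in step (ii) is Weissman's quantile estimator \cite{Wei78}. Rank rules with bounded moments go back to \cite{CMRS64,Muc73,GS76}. Perturbing a tail within a contiguous family is the standard route to lower bounds for tail estimation \cite{HW84}. Choosing the largest parameter that passes a test follows Lepski's method \cite{Lep90}, and our count of exceptional horizons is a mistake-bound argument of the kind used in online learning. Theorem~\ref{thm:general}(ii) is a reduction to the impossibility result of \cite{CDFSZ21}.

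\paragraph{Organization.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:learn} proves Theorem~\ref{thm:main}, and Section~\ref{sec:exact} proves Theorems~\ref{thm:exact} and~\ref{thm:density}. Section~\ref{sec:general} treats arbitrary distributions, and Section~\ref{sec:conclusion} lists remaining questions. Three proofs are deferred to Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Model.} An algorithm specifies, for each horizon $n$, a possibly randomized stopping time $\tau\le n$. We describe our algorithms for large $n$ only. We write $X_i=Q(U_i)$, where the $U_i$ are independent and uniform on $(0,1)$. Since $F$ is continuous, $Q$ is strictly monotone, and smaller $U_i$ give better values.

For a threshold $T$, let $p(T)$ be the probability that a draw is at least as good as $T$. Almost surely, $X_i$ is at least as good as $T$ exactly when $U_i\le p(T)$. We write $a_n\approx b_n$ when $a_n/b_n\to1$.

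\paragraph{Order Statistics.} The $j$-th smallest $U_{j:N}$ of $N$ uniform variables satisfies, for every integer $r\ge1$,
\begin{equation}\label{eq:beta}
\E[U_{j:N}^r]=\frac{j(j+1)\cdots(j+r-1)}{(N+1)\cdots(N+r)}\le\Big(\frac{j+r}N\Big)^r .
\end{equation}
By the Chernoff bound, there is an absolute constant $c_0>0$ such that, for $0<\theta\le1$,
\begin{equation}\label{eq:chernoff}
\Pr\big[\,|\ln(NU_{j:N}/j)|>\theta\,\big]\le2e^{-c_0\theta^2j}.
\end{equation}

\paragraph{Regularly Varying Functions.} Define
\[
I(p)=\int_0^pQ(u)\,du,\qquad J_n=nI(1/n),\qquad f(s)=\ln Q(e^{-s}).
\]
For $F\in\cR_\gamma$ we use three standard facts \cite[Sections 1.2--1.5]{BGT87}.
\begin{enumerate}
\item[(R1)] \emph{Uniform convergence.} As $s\to\infty$, we have $f(s+r)-f(s)\to\gamma r$ uniformly for bounded $r$, and $f(s)/s\to\gamma$.
\item[(R2)] \emph{Potter's bounds.} For every $\eta>0$ there is $u_0>0$ such that, for all $u,v\le u_0$,
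\[
Q(u)/Q(v)\le(1+\eta)\,(u/v)^{-\gamma}\max\{u/v,\,v/u\}^{\eta}.
\]
\item[(R3)] \emph{Karamata's theorem.} As $p\to0$, we have $pQ(p)/I(p)\to1-\gamma$, and $I(cp)/I(p)\to c^{1-\gamma}$ locally uniformly in $c>0$. The bound in (R2) holds for $I$ with $1-\gamma$ in place of $-\gamma$.
\end{enumerate}

\paragraph{The Prophet's Value.} The next lemma is standard for $\gamma<1$. Appendix~\ref{app} gives a proof that includes $\gamma=1$.

\begin{lemma}\label{lem:prophet}
If $F\in\cR_\gamma$, then $P_n\approx\Gamma(2-\gamma)J_n$. In particular, $P_n\approx\Gamma(1-\gamma)Q(1/n)$ for $\gamma<1$.
\end{lemma}

\section{Learning the Optimal Thresholds}\label{sec:learn}

In this section we prove Theorem~\ref{thm:main}. We carry out step (iii) first, because the other two steps use it.

\subsection{An Ordinal Algorithm}

The algorithm $\Ord$ runs on a block of $N$ items and ignores everything before the block. Put $r_i=0$ for $i<N/2$, put $r_i=\lfloor N^2/(N-i)^2\rfloor$ for $N/2\le i<N$, and put $r_N=N^2$. It accepts the first item $i$ whose rank among the first $i$ items is at most $r_i$. Let $\beta_N$ be its expected value, and define
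\[
K_q=\sup_N\E\big[\max\{1,NU_\tau\}^q\big].
\]
This quantity does not depend on $F$ and is non-decreasing in $q$. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:ord}
We have $K_q<\infty$ for every $q>0$. Moreover, let $F\in\cR_\gamma$.
\begin{enumerate}
\item[(i)] In the Min setting, $\limsup_N\beta_N/Q(1/N)\le2K_{1-\gamma}$.
\item[(ii)] If $|\gamma|<1$, then $\liminf_N\beta_N/Q(1/N)\ge K_1^{-\gamma}$ for Max, and $\limsup_N\beta_N/Q(1/N)\le K_1^{-\gamma}$ for Min.
\end{enumerate}
\end{lemma}

By part (ii) and Lemma~\ref{lem:prophet}, the asymptotic ratio of $\Ord$ is at least as good as $K_1^{-\gamma}/\Gamma(1-\gamma)$. This equals $1$ at $\gamma=0$ and is continuous there. So $\Ord$ is optimal on $\cR_0$ and nearly optimal when $|\gamma|$ is small.

\subsection{Approximate Thresholds}

\begin{definition}[Plan]
Let $0<a\le b$ and $0<\delta<1/2$. An \emph{$(a,b,\delta)$-plan} for horizon $n$ consists of an integer $\ell\in[\sqrt n,\delta n]$ and probabilities $p_1,\dots,p_{n-\ell}$ such that
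\[
p_i\le\frac b{n-i}\ \text{ for all }i,\qquad p_i\ge\frac a{n-i}\ \text{ for }i>\delta n.
\]
It accepts the first $i\le n-\ell$ with $U_i\le p_i$. If there is none, it runs $\Ord$ on the last $\ell$ items.
\end{definition}

\begin{lemma}\label{lem:plan}
Fix $F\in\cR_\gamma$ and $a,b,\delta$, with $a+\gamma>0$. Uniformly over all $(a,b,\delta)$-plans, we have $\E[X_\tau]/J_n\ge\Phi_M-o(1)$ for Max and $\E[X_\tau]/J_n\le\Phi_m+o(1)$ for Min, where
\[
\Phi_M=a^{1-\gamma}\int_\delta^{1-\delta}s^{b+\gamma-1}\,ds,\qquad
\Phi_m=(1-\delta)^{-a}\Big(\frac{b^{1-\gamma}}{a+\gamma}+2(1-\gamma)K_{1-\gamma}\,\delta^{a+\gamma}\Big).
\]
\end{lemma}

\begin{proof}
Let $s_i=(n-i)/n$ and $S_i=\prod_{j<i}(1-p_j)$. Then
\begin{equation}\label{eq:value}
\E[X_\tau]=\sum_{i\le n-\ell}S_i\,I(p_i)+S_{n-\ell+1}\,\beta_\ell .
\end{equation}
Since $\ell\ge\sqrt n$, we have $\sum_jp_j^2=O(n^{-1/2})$. Comparing harmonic sums with logarithms gives, uniformly in $i\le n-\ell+1$,
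\[
(1-o(1))\,s_i^{\,b}\le S_i\le(1+o(1))\Big(\frac{s_i}{1-\delta}\Big)^a .
\]

For Max, keep only the terms of \eqref{eq:value} with $\delta\le s_i<1-\delta$. For these, (R3) gives $I(p_i)\ge(1-o(1))(a/s_i)^{1-\gamma}I(1/n)$. The resulting Riemann sum is $(\Phi_M-o(1))J_n$.

For Min, fix $0<\eta<a+\gamma$. All the quantiles $b/(ns_i)$ are at most $b/\sqrt n$, so for large $n$ Potter's bound gives
\[
I(p_i)\le(1+\eta)(b/s_i)^{1-\gamma}\big((b+1/b)/s_i\big)^\eta I(1/n).
\]
The sum in \eqref{eq:value}, divided by $J_n$, is therefore at most
\[
(1+\eta)(b+1/b)^\eta(1-\delta)^{-a}\,\frac{b^{1-\gamma}}{a+\gamma-\eta}+o(1).
\]
Lemma~\ref{lem:ord}(i) and (R2) give $\beta_\ell\le(2+\eta)(1+\eta)K_{1-\gamma}(\ell/n)^{\gamma-\eta}Q(1/n)$. Also $Q(1/n)\approx(1-\gamma)J_n$ and $(\ell/n)^{a+\gamma-\eta}\le\delta^{a+\gamma-\eta}$. So the last term of \eqref{eq:value}, divided by $J_n$, is at most
\[
(2+\eta)(1+\eta)(1-\gamma)K_{1-\gamma}(1-\delta)^{-a}\delta^{a+\gamma-\eta}+o(1).
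\]
Letting $\eta\to0$ completes the proof.
\end{proof}

For $\gamma<1$, both $\Phi_M$ and $\Phi_m$ tend to $(1-\gamma)^{1-\gamma}=\Gamma(2-\gamma)\Lambda(\gamma)$ as $a,b\to1-\gamma$ and $\delta\to0$.

\subsection{Extrapolation}

Let $n_0=\lfloor n/\ln n\rfloor$. The first $n_0$ items are never accepted and are used only to choose parameters. Let $k_*$ be a sufficiently large absolute constant. A pair $(k,g)$ is \emph{admissible} if $k$ is an integer with $k_*\le k\le\ln n$, and
\[
k^{-1/2}\le g\le1\ \text{ for Max},\qquad -k/4\le g\le-k^{-1/2}\ \text{ for Min}.
\]
For such a pair, put $m=\lceil n/k\rceil$ and $z=1-g+1/k$, so that $1/k\le z\le k$. The algorithm $\Ext(k,g)$ has three stages.
\begin{enumerate}
\item Reject items $n_0+1,\dots,n_0+m$, and let $Y$ be the $k$-th best among them.
\item For $n_0+m<i\le n-m$, accept $X_i$ if it is at least as good as
\[
T_i=Y\cdot\big(k^2s_i/z\big)^{g},\qquad\text{where }s_i=(n-i)/n.
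\]
\item If nothing has been accepted, run $\Ord$ on the last $m$ items.
\end{enumerate}
In the second stage $k^2s_i/z\ge1$, so every $T_i$ is at least as good as $Y$.

\begin{definition}[Fit]
The pair $(k,g)$ \emph{fits at $s$} if there is a constant $c$ such that $|f(s+r)-c-gr|\le2/k$ whenever $|r|\le3\ln k$.
\end{definition}

\begin{lemma}\label{lem:extrapolate}
Suppose that $(k,g)$ is admissible and fits at $\ln n$, and put $\theta_k=6k^{-1/3}$. Outside an event of probability at most $e^{-k^{1/4}}$, determined by $Y$, all thresholds satisfy
\[
e^{-\theta_k}\frac z{n-i}\le p(T_i)\le e^{\theta_k}\frac z{n-i}.
\]
\end{lemma}

\begin{proof}
Write $Y=Q(k^2W/n)$. We have $1\le mk/n\le1+k/n$. So \eqref{eq:chernoff} gives $|\ln W|\le k^{-1/3}$ outside an event of probability at most $e^{-k^{1/4}}$, provided that $k_*$ is large. Assume that this bound on $W$ holds.

The fit says that $|\ln Q(x/n)-c+g\ln x|\le2/k$ for $x\in[k^{-3},k^3]$. Apply it at $x=k^2W$, and put $x_i=Wz/s_i$. This gives
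\[
|\ln T_i-c+g\ln x_i|\le2/k .
\]
Let $\lambda=5/(k|g|)\le5k^{-1/2}$. Since $W/k\le x_i\le Wk^2$, both points $x_ie^{\pm\lambda}$ lie in $[k^{-3},k^3]$. Since $|g|\lambda>4/k$, the fit shows that $Q(x_ie^{-\lambda}/n)$ is strictly better than $T_i$ and that $Q(x_ie^{\lambda}/n)$ is strictly worse. Hence $x_ie^{-\lambda}\le np(T_i)\le x_ie^\lambda$, which implies the claim.
\end{proof}

In the Max setting, an unlikely event can be discarded because rewards are non-negative. In the Min setting we need a bound that holds with no assumption of fit.

\begin{lemma}\label{lem:crude}
In the Min setting, let $F\in\cR_\gamma$ and $q=1-\gamma$. Uniformly over admissible $(k,g)$ and over events $H$ independent of the last $m$ items, $\Ext(k,g)$ satisfies
\[
\E[X_\tau\one_H]\le\big(C_q\,k^{2q}\Pr[H]^{1/2}+o(1)\big)\,Q(1/n).
\]
Here $C_q$ depends only on $q$ and is bounded for bounded $q$.
\end{lemma}

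\begin{proof}
The cost is at most $Y$ plus the value that $\Ord$ would select from the last $m$ items. The second term is independent of $H$. By Lemma~\ref{lem:ord}(i) and (R2) with $\eta=1$, its mean is at most $6K_qk^qQ(1/n)$ for large $n$.

Write $Y=Q(U)$, and take $u_0$ from (R2) with $\eta=1$. If $U\le u_0$, then $Y\le2\max\{1,nU\}^qQ(1/n)$. By \eqref{eq:beta} with $r=\lceil2q\rceil$, we have $\E[(nU)^r]\le((r+1)k^2)^r$. Cauchy--Schwarz now gives the stated main term. Finally,
\[
\E[Y\one_{U>u_0}]\le m\,\E[X_1]\,\Pr[\mathrm{Bin}(m-1,u_0)<k].
\]
This is smaller than every power of $1/n$, so it is $o(Q(1/n))$ by (R1).
\end{proof}

In particular, in the Min setting, every admissible pair has expected cost at most $(\ln n)^{O(1)}Q(1/n)$.

\begin{proposition}\label{prop:ext}
There is a function $\xi(k,\gamma)$, tending to $0$ as $k\to\infty$ uniformly for bounded $\gamma$, with the following property. Let $F\in\cR_\gamma$. Along an infinite set of horizons, let $(k_n,g_n)$ be admissible pairs that fit at $\ln n$, with $g_n\to\gamma$. Let $\rho_n$ be the ratio of $\Ext(k_n,g_n)$.
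\begin{enumerate}
\item[(i)] If $k_n=k$ is constant, then $\liminf\rho_n\ge(1-\xi(k,\gamma))\Lambda(\gamma)$ for Max, and $\limsup\rho_n\le(1+\xi(k,\gamma))\Lambda(\gamma)$ for Min.
\item[(ii)] If $k_n\to\infty$ and $\gamma<1$, then $\rho_n\to\Lambda(\gamma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), condition on $Y$. Outside the event of Lemma~\ref{lem:extrapolate}, and for large $n$, the algorithm is an $(a,b,\delta)$-plan with
\[
a=(1-\gamma+1/k)e^{-2\theta_k},\qquad b=(1-\gamma+1/k)e^{2\theta_k},\qquad\delta=3/k.
\]
If $a+\gamma\le0$, put $\xi(k,\gamma)=\infty$. Otherwise, Lemmas~\ref{lem:prophet}, \ref{lem:plan} and~\ref{lem:crude} give, for Max and Min respectively,
\[
\liminf\rho_n\ge\frac{(1-e^{-k^{1/4}})\,\Phi_M}{\Gamma(2-\gamma)},\qquad
\limsup\rho_n\le\frac{\Phi_m}{\Gamma(2-\gamma)}+\frac{C_qk^{2q}e^{-k^{1/4}/2}}{\Gamma(1-\gamma)} .
\]
Now let $k\to\infty$ with $\gamma$ bounded. Then $a+\gamma$ and $b+\gamma$ tend to $1$ uniformly. For Max, the integral in $\Phi_M$ tends to $1$, and $a^{1-\gamma}\ge e^{-2\theta_k}(1-\gamma)^{1-\gamma}$. For Min, $\Phi_m$ tends to $(1-\gamma)^{1-\gamma}$ uniformly, and the last term tends to $0$. This proves (i).

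For (ii), fix $\delta\in(0,1/2)$ and $a<1-\gamma<b$ with $a>0$ and $a+\gamma>0$. Outside the event of Lemma~\ref{lem:extrapolate}, the algorithm is an $(a,b,\delta)$-plan for all large $n$. That event has probability $o(1)$, and by Lemma~\ref{lem:crude} it contributes $o(P_n)$ to the cost in the Min setting. Apply Lemma~\ref{lem:plan}, and then let $a,b\to1-\gamma$ and $\delta\to0$. The opposite inequality holds for every algorithm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:ord}(ii), we can choose $\gamma_0\in(0,1/2)$ so that $\Ord$ has the required guarantee whenever $|\gamma|\le2\gamma_0$. For each integer $j\ge1$, choose an integer $\kappa_j\ge\max\{k_*,4j,\gamma_0^{-2}\}$ with $\xi(\kappa_j,\gamma)\le\eps$ for all $|\gamma|\le j+1$.

Let $Z$ be the best of the first $n_0$ items. Let $\hat g$ be the projection of $\ln Z/\ln n$ onto $[0,1]$ for Max, or onto $(-\infty,0]$ for Min. If $|\hat g|<\gamma_0$, run $\Ord$ on the remaining items. Otherwise put $k=\kappa_{\lceil|\hat g|\rceil}$. Run $\Ext(k,\hat g)$ if $k\le\ln n$, in which case the pair is admissible, and run $\Ord$ if not.

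Consider the event
\begin{equation}\label{eq:good}
\Big|\ln\big(n\min_{i\le n_0}U_i\big)\Big|\le\sqrt{\ln n}.
\end{equation}
It fails with probability at most $2e^{-\sqrt{\ln n}}$ for large $n$. In the Min setting, the conditional cost given the first $n_0$ items is always at most $(\ln n)^{O(1)}Q(1/n)$. So the failure of \eqref{eq:good} is negligible in both settings.

On the event \eqref{eq:good}, fact (R1) gives $\hat g=\gamma+o(1)$ uniformly. Hence, for large $n$, the algorithm runs $\Ord$ only if $|\gamma|\le2\gamma_0$. Otherwise $k$ takes one of at most two values, each satisfying $\xi(k,\gamma)\le\eps$, and $(k,\hat g)$ fits at $\ln n$ by (R1). The remaining items are independent of the first $n_0$, so Proposition~\ref{prop:ext}(i) completes the proof.
\end{proof}

\section{Exact Optimality}\label{sec:exact}

\subsection{Lower Bound}

We prove Theorem~\ref{thm:exact}(i). Fix $\gamma$ and an algorithm as in the theorem, together with a constant $C$ such that $t_n\le Cn$ for infinitely many $n$. We consider only those $n$. First we show that an exactly optimal algorithm almost never stops early on a mediocre item.

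\begin{lemma}\label{lem:rigid}
Let $F\in\cP_\gamma$ and $0<\delta<1$, and put $A=2(1-\gamma)/\delta$. Then
\[
\Pr\big[\tau\le(1-\delta)n\ \text{ and }\ U_\tau>A/n\big]\to0 .
\]
\end{lemma}

\begin{proof}
Consider the following modification, which knows $F$. Whenever the algorithm is about to accept at a time $\tau<n$ a value worse than $G_{n-\tau}$, reject it and continue optimally. The modified algorithm is no better than $G_n$. Therefore
\[
\E\big[\,|G_{n-\tau}-X_\tau|\,;\ \tau<n\text{ and }X_\tau\text{ is worse than }G_{n-\tau}\big]\le|G_n-\E[X_\tau]|=o(Q(1/n)).
\]
Theorem~\ref{thm:known} and Lemma~\ref{lem:prophet} give $G_n\approx(1-\gamma)^{-\gamma}Q(1/n)$. On the event in the statement, $G_{n-\tau}$ is at least as good as $G_{\lceil\delta n\rceil}\approx(A/2)^{-\gamma}Q(1/n)$, while $X_\tau$ is worse than $Q(A/n)\approx A^{-\gamma}Q(1/n)$. The gap is at least a positive constant times $Q(1/n)$, so the event has probability $o(1)$.
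\end{proof}

Next we bend the tail. For $0<\delta\le1/2$, let $A$ be as above, and put $\lambda=1+A/\delta$ and $D=A\lambda^{1/\delta}$. For $n>D$, define
\[
\varphi_n(u)=\begin{cases}\lambda u,&u\le A/n,\\ u^{1-\delta}(D/n)^{\delta},&A/n\le u\le D/n,\\ u,&u\ge D/n.\end{cases}
\]
This is an increasing bijection of $(0,1)$ with $\varphi_n(u)\ge u$.

\begin{lemma}\label{lem:bend}
Let $F\in\cP_\gamma$, and let $F'_n$ have quantile function $Q\circ\varphi_n$. Then $F'_n\in\cP_\gamma$. For all large $n$, the algorithm at horizon $n$ satisfies $\Pr[\tau\le(1-\delta)n]\le2\delta$ under $F'_n$.
\end{lemma}

\begin{proof}
The first claim holds because $\varphi_n$ is linear near $0$. Under $F'_n$, each item or sample has the form $Q(U')$, where $U'=\varphi_n(U)$. The density $w$ of $U'$ equals $1$ on $[D/n,1)$ and is at most $1/(1-\delta)\le2$ elsewhere. Hence $\int_0^1w^2\le1+D/n$.

The algorithm sees at most $(C+1)n$ draws. The likelihood ratio of all of them, under $F'_n$ against $F$, therefore has second moment at most $e^{(C+1)D}$. This bound does not depend on $n$. By Cauchy--Schwarz and Lemma~\ref{lem:rigid}, the event that $\tau\le(1-\delta)n$ and $U'_\tau>A/n$ has probability $o(1)$ under $F'_n$ as well. Finally, the probability that some item has $U'_i\le A/n$ is at most $A/\lambda\le\delta$.
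\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(i)]
Start from $Q_0(u)=u^{-\gamma}$. For $j\ge1$, apply Lemma~\ref{lem:bend} to $Q_{j-1}$ with $\delta_j=1/(j+1)$. This gives a horizon $n_j$ and a quantile function $Q_j$ that agrees with $Q_{j-1}$ on $[u_j,1)$, where $u_j=D_j/n_j$. We take $n_j\ge j^2$ so large that $Q_{j-1}$ is an exact power on $(0,u_j]$ and, for $j\ge2$,
\[
u_j\le u_{j-1}/2,\qquad(C+1)\,n_{j-1}u_j\le\delta_{j-1}.
\]

Let $Q$ be the pointwise limit, which agrees with $Q_j$ on $[u_{j+1},1)$. Between $u_{j+1}$ and $u_j$, the slope of $\ln Q$ against $\ln u$ is either $-\gamma$ or $-\gamma(1-\delta_j)$. Also $Q(u)\le u^{-\gamma}$ for Max, and $Q\le1$ for Min. So $Q$ defines a distribution $F\in\cR_\gamma$ with finite mean.

At horizon $n_j$, the data under $Q$ and under $Q_j$ can be coupled to agree with probability at least $1-\delta_j$. Hence, under $F$, the event $H_j=\{\tau\le(1-\delta_j)n_j\}$ has probability $h_j\le3\delta_j$.

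Outside $H_j$, the algorithm selects one of the last $\ell_j=\lceil\delta_jn_j\rceil$ items. We have $\ell_j\to\infty$ and $\ell_j/n_j\to0$. By Lemma~\ref{lem:prophet} and (R2), the ratio $P_{\ell_j}/P_{n_j}$ tends to $0$ for Max and to $\infty$ for Min.

For Min, the event of reaching the last $\ell_j$ items is independent of their values. So $\E[X_\tau]\ge(1-h_j)P_{\ell_j}$, and $\rho_{n_j}(F)\to\infty$.

For Max, put $y=Q(3\delta_j/n_j)$ and use $X_\tau\le y+\sum_i(X_i-y)^+$ on $H_j$. This gives
\[
\E[X_\tau]\le3\delta_jy+n_j\E[(X_1-y)^+]+P_{\ell_j}=n_jI(3\delta_j/n_j)+P_{\ell_j}.
\]
Since $\gamma<1$, Potter's bound for $I$ shows that the first term on the right is $o(J_{n_j})$. Hence $\rho_{n_j}(F)\to0$.
\end{proof}

\subsection{Upper Bound with Samples}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(ii)]
Put $k=\lfloor\min\{\ln n,t_n/n\}\rfloor$, which tends to infinity, and keep $kn$ of the samples. Compute $\hat g$ from the first $n_0$ items as in the proof of Theorem~\ref{thm:main}. Put $z=\min\{k,1-\hat g+1/k\}$ and $m=\lceil n/k\rceil$. For $n_0<i\le n-m$, use the $\lceil zkn/(n-i)\rceil$-th best sample as the threshold $T_i$. Run $\Ord$ on the last $m$ items if nothing has been accepted.

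All the sample ranks used lie between $zk$ and $k^3$. Let $Y=Q(U)$ be the $k^3$-th best sample. By \eqref{eq:beta}, we have $\E[(nU)^r]\le((r+1)k^2)^r$. The proof of Lemma~\ref{lem:crude} therefore applies to this algorithm, with the last binomial probability replaced by $\Pr[\mathrm{Bin}(kn-1,u_0)<k^3]$ and its prefactor $m$ by $kn$. In particular, the failure of \eqref{eq:good} is again negligible.

On the event \eqref{eq:good}, we have $z\to1-\gamma>0$. Apply \eqref{eq:chernoff} with $\theta=k^{-1/3}$, and sum over all ranks $j\ge zk$. For large $n$, this shows that $p(T_i)=(1+o(1))(1-\gamma)/(n-i)$ uniformly in $i$, outside an event of probability at most $e^{-k^{1/4}}$. We conclude as in Proposition~\ref{prop:ext}(ii).
\end{proof}

\subsection{Almost All Horizons}

We now prove Theorem~\ref{thm:density}. Write $\sigma=\ln n$. For $s\in[\sigma/3,\sigma-\sqrt\sigma]$, let $\hat f(s)$ be the logarithm of the $\lceil n_0e^{-s}\rceil$-th best among the first $n_0$ items.

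A \emph{candidate} is a pair $(k,g)$ in which $k$ is an integer with $k_*\le k\le\sigma^{1/10}$, and $g$ is a multiple of $1/k^2$ lying in $[0,1]$ for Max or in $[-k/4,0]$ for Min. There are at most $\sigma^{0.4}$ candidates. Let $W_\sigma=[\sigma/2,\sigma-2\sqrt\sigma]$. A candidate \emph{passes} if, for every $s\in W_\sigma$, the function $\hat f$ is within $1/k$ of some line of slope $g$ on the interval $[s-3\ln k-1,\,s+3\ln k+1]$.

The algorithm chooses a passing candidate with the largest $k$. If there is none, or if $|g|<k^{-1/2}$, it runs $\Ord$ on the remaining items. Otherwise the pair is admissible, and it runs $\Ext(k,g)$.

\begin{lemma}\label{lem:select}
Let $F\in\cR_\gamma$. For large $n$, there is an event of probability at least $1-1/n$, determined by the first $n_0$ items, on which some candidate passes and the chosen candidate fits at every $s\in W_\sigma$. Moreover, the chosen $k$ tends to $\infty$ and the chosen $g$ tends to $\gamma$, uniformly on this event.
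\end{lemma}

\begin{proof}
Every rank used to define $\hat f$ is at least $e^{\sqrt\sigma}/(2\sigma)$. By \eqref{eq:chernoff} and a union bound, the following holds with probability at least $1-1/n$: for every $s$ in the domain of $\hat f$, there is $s'$ with $|s'-s|\le1/\sigma$ and $\hat f(s)=f(s')$. We work on this event.

Since $f$ is monotone, $f(s)$ lies between $\hat f(s-1/\sigma)$ and $\hat f(s+1/\sigma)$. Also $|g|/\sigma\le1/k$ for every candidate. Hence every passing candidate fits at every $s\in W_\sigma$.

Now fix a large $k$, and let $g$ be a grid point within $1/k^2$ of $\gamma$. By (R1), on each test interval $\hat f$ is within $o(1)$ of a line of slope $\gamma$. That line is within $(3\ln k+1)/k^2<1/(2k)$ of a line of slope $g$ on the same interval. So $(k,g)$ passes for all large $n$, and the largest passing $k$ tends to infinity.

Finally, the fit at $s=\sigma/2$ gives $|f(s+1)-f(s)-g|\le4/k$. By (R1), the chosen $g$ tends to $\gamma$.
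\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Call a candidate for horizon $n$ a \emph{witness} if it fits at every $s\in W_\sigma$ but does not fit at $\sigma$. Let $\mathcal{E}$ be the set of horizons that have a witness. This set is determined by $F$.

Let $n\to\infty$ outside $\mathcal{E}$. The failure of the event in Lemma~\ref{lem:select} is negligible, by Lemma~\ref{lem:crude} in the Min setting. On that event, the chosen pair fits at $\sigma$. If the algorithm runs $\Ext$, then Proposition~\ref{prop:ext}(ii) applies. It can run $\Ord$ for arbitrarily large $n$ only if $\gamma=0$, and then $\Ord$ is optimal. Hence $\rho_n(F)\to\Lambda(\gamma)$.

It remains to bound $\mathcal{E}$. Suppose that one pair is a witness for two horizons whose logarithms $\sigma_1<\sigma_2$ lie in $[S/2,S]$. The pair does not fit at $\sigma_1$, so $\sigma_1\notin W_{\sigma_2}$. Since $\sigma_1\ge\sigma_2/2$, this forces $\sigma_2-\sigma_1<2\sqrt S$.

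So, among horizons with $\ln n\in[S/2,S]$, each pair contributes at most $2\sqrt S+1$ to the sum of $1/n$ over $\mathcal{E}$. At most $S^{0.4}$ pairs are involved, for a total of $O(S^{0.9})$. Summing over $S=2^{-j}\ln N$ proves the theorem.
\end{proof}

\section{Arbitrary Distributions}\label{sec:general}

We prove Theorem~\ref{thm:general}(i) here and part (ii) in Appendix~\ref{app}. Let $M_n=\max_{i\le n}X_i$, and let $m=\lceil n/10\rceil$. The first lemma is an averaged form of the inequality $\gamma\le1$.

\begin{lemma}\label{lem:growth}
Let $\phi_n=\Pr[M_n\ge400M_m]$. For every $F$,
\[
\limsup_{N\to\infty}\frac1{\ln N}\sum_{n\le N}\frac{\phi_n}n\le\frac{\ln10}{\ln400}.
\]
\end{lemma}

\begin{proof}
Choose $c>0$ with $F(c)<1$, and put $a_n=\E[\ln\max\{c,M_n\}]$. This sequence is non-decreasing. By Jensen's inequality, $a_N\le\ln(c+N\E[X_1])$. By Markov's inequality,
\[
\phi_n\le F(c)^m+(a_n-a_m)/\ln400 .
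\]
In the sum $\sum_{n\le N}(a_n-a_{\lceil n/10\rceil})/n$, the increment $a_j-a_{j-1}$ has coefficient at most $\sum_{n=j}^{10(j-1)}1/n\le\ln10$. So this sum is at most $\ln10\cdot(\ln N+O(1))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
Let $\nu_nP_n$ be the expected second largest of the $n$ values, so that $0\le\nu_n\le1$. We mix two algorithms.

The first is the secretary algorithm, which rejects $\lceil n/e\rceil$ items and then accepts the first item that is the best so far. It selects the largest value with probability tending to $1/e$. It selects the second largest with probability tending to $\int_{1/e}^1\frac{1-t}{et}\,dt=e^{-2}$. Ranks are independent of order statistics, so its ratio is at least
\[
e^{-1}+e^{-2}\nu_n-o(1).
\]

The second rejects $m$ items and then accepts the first value that is at least $T=400M_m$. Let $h(y)=\E[X_1\one_{X_1\ge y}]$, and note that $nh(y)\ge(P_n-y)^+$. Given $T$, the algorithm reaches each later item with probability at least $\Pr[M_n<T\mid T]$. Its value is therefore at least
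\[
\Big(1-\frac mn\Big)\E\big[\one_{M_n<T}(P_n-T)^+\big]\ge\Big(1-\frac mn\Big)\big(P_n-\phi_nP_n-\E[\min\{T,P_n\}]\big).
\]
Unless the largest value is among the first $m$, the value $M_m$ is at most the second largest. Hence $\E[\min\{T,P_n\}]\le(m/n)P_n+400\nu_nP_n$, and the ratio is at least
\[
0.9\,(0.9-\phi_n-400\nu_n)-o(1).
\]

Run the second algorithm with probability $1/3000$, and the first otherwise. The coefficient of $\nu_n$ in the combined bound is $\frac{2999}{3000}e^{-2}-\frac{360}{3000}$, which is positive. By Lemma~\ref{lem:growth}, the average ratio is asymptotically at least
\[
\frac1e+\frac1{3000}\Big(0.9\Big(0.9-\frac{\ln10}{\ln400}\Big)-\frac1e\Big)>\frac1e+3\cdot10^{-5}.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For distributions in a domain of attraction, the best asymptotic guarantee without knowledge of the distribution is the same function $\Lambda(\gamma)$ as with full knowledge, for both objectives. For $0<\gamma<1$ and $\gamma<0$, this guarantee can be approached but not attained on the whole domain. Attaining it requires either a superlinear number of samples or a sparse set of exceptional horizons.

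Two questions remain. The first is the optimal constant in Theorem~\ref{thm:general}(i), which lies between $1/e+3\cdot10^{-5}$ and $0.777$. The second is whether the same picture holds for selecting several items, where the benchmark for known distributions was found in \cite{KM26}.

\appendix
\section{Omitted Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:prophet}}

Integrating by parts and substituting $u=x/n$ gives
\[
P_n=\int_0^1n(1-u)^{n-1}Q(u)\,du=(n-1)\int_0^n(1-x/n)^{n-2}I(x/n)\,dx .
\]
Since $I\le\E[X_1]$, the range $x>u_0n$ contributes an exponentially small amount. On the remaining range, (R3) shows that $I(x/n)/I(1/n)$ tends to $x^{1-\gamma}$ and is at most $2\max\{1,x\}^{2-\gamma}$. Dominated convergence gives $P_n/J_n\to\Gamma(2-\gamma)$. For $\gamma<1$, (R3) also gives $J_n\approx Q(1/n)/(1-\gamma)$. \qed

\subsection{Proof of Lemma~\ref{lem:ord}}

Let $R_i$ be the rank of item $i$ among the first $i$ items. The $R_i$ are independent, and $R_i$ is uniform on $\{1,\dots,i\}$. For $i\ge N/2$,
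\[
\sum_{j<i}\frac{r_j}N\ge\frac N2\sum_{l=N-i+1}^{\lfloor N/2\rfloor}\frac1{l^2}\ge\frac N{2(N-i+1)}-1\ge\frac{\sqrt{r_i}}4-1 .
\]
Hence
\begin{equation}\label{eq:survive}
\Pr[\tau\ge i]\le e^{1-\sqrt{r_i}/4}.
\end{equation}
As $r_i$ is non-decreasing, it follows that $\Pr[r_\tau\ge x]\le e^{1-\sqrt x/4}$ for all $x>0$.

The order statistics of $U_1,\dots,U_i$ are independent of $R_1,\dots,R_i$. So, given $\tau=i$ and $R_i=j$, the variable $U_\tau$ is distributed as $U_{j:i}$. Since $\tau\ge N/2$, inequality \eqref{eq:beta} gives $\E[(NU_\tau)^r]\le\E[(2(r_\tau+r))^r]$ for every integer $r\ge1$. This is bounded in $N$, so every $K_q$ is finite.

\emph{Min setting.} Fix $\eta>0$, and take $u_0$ from (R2). We first show that the event $U_\tau>u_0$ is negligible. If $r_i\ge u_0N/4$, then \eqref{eq:survive} bounds the probability of reaching item $i$ by $e^{-\Omega(\sqrt N)}$, and that event is independent of $X_i$. If $r_i<u_0N/4$ and $i\ge N/2$, then given $U_i=u>u_0$, the variable $R_i-1$ is binomial with mean at least $u_0(N/2-1)$. So $R_i\le r_i$ has conditional probability $e^{-\Omega(N)}$. Summing over $i$ and using (R1),
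\[
\E[X_\tau\one_{U_\tau>u_0}]\le N\,\E[X_1]\,e^{-\Omega(\sqrt N)}=o(Q(1/N)).
\]
For $u\le u_0$, monotonicity and (R2) give $Q(u)\le(1+\eta)\max\{1,Nu\}^{\eta-\gamma}Q(1/N)$. Therefore
\[
\limsup_N\beta_N/Q(1/N)\le(1+\eta)K_{\eta-\gamma}.
\]
Taking $\eta=1$ gives (i). For (ii), Jensen's inequality gives $K_q\le K_1^q$ for $q\le1$, and we let $\eta\to0$.

\emph{Max setting.} For $u\le u_0$, we have $Q(u)\ge(1+\eta)^{-1}\max\{1,Nu\}^{-\gamma-\eta}Q(1/N)$. Also $\Pr[U_\tau>u_0]\le K_1/(Nu_0)\to0$. Jensen's inequality gives
\[
\liminf_N\beta_N/Q(1/N)\ge(1+\eta)^{-1}K_1^{-\gamma-\eta},
\]
and we let $\eta\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:general}(ii)}

We use the following consequence of \cite[Theorem 5.1]{CDFSZ21}. For every $\delta>0$ and all large $N$, there are finitely many finitely supported distributions $H^1,\dots,H^r$ on $[0,\infty)$ such that every algorithm for $N$ items has ratio at most $1/e+\delta$ on at least one of them.

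Fix an algorithm, and let $F_0$ be uniform on $(0,1)$. Suppose that $F_{j-1}$ is continuous and supported in $[0,L]$, and put $\delta=1/(j+2)$. For $p>0$, let $n=\lceil(1-\delta)N/p\rceil$ and $N'\sim\mathrm{Bin}(n,p)$. Choose $N$ so large that the cited result applies and, for all small $p$,
\[
\Pr[N'<(1-2\delta)N]\le\delta,\qquad\E[N'\one_{N'>N}]\le\delta N.
\]
Let $\pi_i$ be the expected maximum of $N$ draws from $H^i$. Rescale all the $H^i$ by a common factor so that $\pi_i\ge(L+1)/\delta$ for every $i$.

Define $F^i$ as follows. With probability $1-p$, an item is drawn from $F_{j-1}$. With probability $p$, it is \emph{special} and equals a draw from $H^i$ plus independent uniform noise on $(0,1)$. The expected maximum is concave and non-decreasing in the number of draws. So under $F^i$ we have $P_n\ge(1-\delta)(1-2\delta)\pi_i$.

Our algorithm at horizon $n$ induces an algorithm for $N$ items that does not depend on $i$. The induced algorithm simulates the special positions, the noise and the other items. When $N'\le N$, it supplies its own first $N'$ items as the special draws, and it accepts an item if the simulated algorithm accepts it. In all other cases it accepts its last item. If its value under $H^i$ is $v_i$, then under $F^i$ our algorithm obtains at most $v_i+(L+1)+\delta\pi_i$. Hence some $i$ satisfies
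\[
\rho_n(F^i)\le\frac{1/e+3\delta}{(1-\delta)(1-2\delta)} .
\]
Put $F_j=F^i$ and $n_j=n$.

The distance $\int(1+x)\,d|F_j-F_{j-1}|$ is $O(p)$. At a fixed horizon, both $\E[X_\tau]$ and $P_n$ are continuous in this distance. Choose $p$ so small that $n_j>n_{j-1}$, the distance is at most $2^{-j}$, and the ratios at $n_1,\dots,n_{j-1}$ change by at most $2^{-j}$. Then $F_j$ converges in this distance to a continuous distribution $F$ with finite mean, and $\limsup_j\rho_{n_j}(F)\le1/e$. \qed

\end{document}
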